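\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\VN}{V\~u Ng\d{o}c}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\db}{\overline{\partial}}

\title{Isospectral semitoric systems\\ in Toeplitz quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pelayo and \VN{} conjectured that a semitoric integrable system is determined by the
semiclassical joint spectrum of its quantization. Le Floch and \VN{} proved this for simple
systems. We show that the statement fails for non-simple ones. For every $N\ge 3$ we construct,
on a single quantized projective surface, $(N-1)!$ pairs of commuting Berezin--Toeplitz operators
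with identical joint spectra at every level $k$, whose classical limits are pairwise
non-isomorphic semitoric systems. The systems differ by the cyclic order of $N$ focus-focus
points on one fibre. The proof transplants eigenfunctions, and rests on a scaling limit at the
isolated fixed points of the circle action.
\end{abstract}

\section{Introduction}

Charles, Pelayo and \VN{} proved that a toric integrable system can be recovered from the joint
spectrum of its Berezin--Toeplitz quantization \cite{cpv}. Pelayo and \VN{} conjectured the
same for semitoric systems \cite{pv2}, a class which allows focus-focus singularities and which
they had classified in \cite{pv1} under an assumption of simplicity. After partial results
\cite{lpv}, Le Floch and \VN{} proved the conjecture for simple systems \cite{lv}.

Non-simple systems occur in natural examples \cite{hp}, and the classification has been
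extended to them \cite{ppt}, \cite{pt}. As far as we know, it has remained open whether they too are
determined by their joint spectra. The purpose of this paper is to show that they are not.

Let $(M,\omega)$ be a compact connected symplectic four-manifold.

\begin{defn}
A pair $F=(J,H)$ of Poisson commuting, almost everywhere independent smooth functions on $M$ is a
\textit{semitoric system} if $J$ generates an effective $2\pi$-periodic flow, and all singular
points of $F$ are non-degenerate and without hyperbolic blocks. The system is \textit{simple}
if every level set of $J$ contains at most one focus-focus point.
\end{defn}

\begin{defn}
Two systems $F$ and $F'$ on $M$ are \textit{weakly equivalent} if there are a diffeomorphism
$\Phi$ of $M$ with $\Phi^*\omega=\pm\omega$, and a diffeomorphism $g=(g_1,g_2)$ between
neighborhoods of $F(M)$ and $F'(M)$, such that $F'\circ\Phi=g\circ F$. They are
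\textit{isomorphic} if one can take $\Phi^*\omega=\omega$, $g_1(s,t)=s$ and $\partial_tg_2>0$.
\end{defn}

The second notion is the one used in \cite{pv1}. We introduce the first because complex
conjugation changes the sign of $\omega$ and preserves all spectra. We want examples which
are not explained by this symmetry.

Suppose now that $M$ is a projective surface, and that $L$ is a Hermitian holomorphic line bundle
on it with curvature $-i\omega$, where $\omega$ is K\"ahler. Let $\HH_k=H^0(M,L^{\otimes k})$, with
the $L^2$ product given by $\omega^2/2$. Let $\Pi=\Pi_k$ be the orthogonal projector onto $\HH_k$,
and for $f\in\mathcal{C}^\infty(M)$ let $T_k(f)=\Pi f\,\Pi$, acting on $\HH_k$. A
\textit{Berezin--Toeplitz operator} is a sequence of endomorphisms of the spaces $\HH_k$ having an
asymptotic expansion $\sum_{l\ge0}k^{-l}T_k(f_l)$ in operator norm; $f_0$ is its principal symbol.
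A \textit{quantum semitoric system} is a pair of commuting self-adjoint Berezin--Toeplitz operators
whose principal symbols form a semitoric system, called its classical limit.

Assume that the flow of $J$ lifts to a holomorphic unitary circle action on $L$, with moment map $J$.
Then $\HH_k=\bigoplus_n\HH_{k,n}$ splits into weight spaces. The operator $J_k$ equal to $n/k$ on
$\HH_{k,n}$ is a Berezin--Toeplitz operator with principal symbol $J$ \cite{tu}. If $H$ is
invariant, $T_k(H)$ commutes with $J_k$. We shall write
$$
E_1(H;k,n)\ge E_2(H;k,n)\ge\cdots
$$
for the eigenvalues of $T_k(H)$ on $\HH_{k,n}$, repeated according to multiplicity.

\begin{thm}\label{thm:main}
Let $N\ge3$. There exist $(M,L,J)$ as above, an open interval $I\ni 1$, and invariant real functions
$H_\lambda\in\mathcal{C}^\infty(M)$, indexed by $\lambda=(\lambda_j)_{j\in\mathbb{Z}/N}\in I^N$,
with the following properties.
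\begin{enumerate}
\item Each $F_\lambda=(J,H_\lambda)$ is a semitoric system. It has $N$ focus-focus points, all on
the same fibre.
\item Let $\lambda$ have distinct entries, and let $\lambda'$ be a rearrangement of $\lambda$.
Then $F_\lambda$ and $F_{\lambda'}$ are isomorphic if and only if $\lambda'$ is a cyclic shift of
$\lambda$. If they are weakly equivalent, then $\lambda'$ is a cyclic shift of $\lambda$ or of its
reverse. The same conclusion holds if $H_{\lambda'}\circ\Phi=H_\lambda$ for a diffeomorphism with
$\Phi^*\omega=\pm\omega$.
\item If $\lambda'$ is any rearrangement of $\lambda$, then as $k\to+\infty$
\begin{equation}\label{eqn:main}
\max_{n,\,i}\,\big|E_i(H_\lambda;k,n)-E_i(H_{\lambda'};k,n)\big|=O\left(k^{-\infty}\right).
\end{equation}
\item Conversely, if the left hand side of (\ref{eqn:main}) tends to zero, then $\lambda'$ is a
rearrangement of $\lambda$.
\end{enumerate}
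\end{thm}

Thus in this family the spectrum determines the numbers $\lambda_j$, which are proportional to the
Lyapunov exponents of the focus-focus points, but not their order along the fibre. The error in
(\ref{eqn:main}) can be absorbed into the operators, and this gives exact isospectrality.

\begin{cor}\label{cor:exact}
For every $N\ge3$ there are $(N-1)!$ quantum semitoric systems $(J_k,\widehat H^{(s)}_k)$, on the same
$(M,L)$ and with the same first operator, such that:
\begin{enumerate}
\item for every $k\ge1$, their joint spectra coincide, multiplicities included;
\item their classical limits are pairwise non-isomorphic, and fall into at least $(N-1)!/2$
weak equivalence classes.
\end{enumerate}
\end{cor}

We add some comments on the scope of the result and on earlier work.

The Corollary shows that the hypothesis of simplicity cannot be removed from the theorem of
\cite{lv}. It also shows that there is no uniform bound on the number of classical systems sharing
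a joint spectrum. By the last assertion in statement 2, it yields in addition arbitrarily many
Hamiltonians which are not symplectically conjugate and have isospectral quantizations. We do not
decide the question for non-simple systems whose fibres have at most two pinches.

Classical invariants of multiply pinched fibres are studied in \cite{pt} and \cite{bi}. We also
recall an observation of X. Tang, which we quote from memory and do not use: for such fibres the
affine structure of the base need not determine the system. The closest quantum result is \VN's
singular Bohr--Sommerfeld rule for pseudodifferential operators \cite{v}. There the pinches of a fibre
enter through a sum of local terms, and this suggests that their order should be inaudible. Our
argument uses neither these rules nor quantum normal forms. For Schr\"odinger operators on the line,
non-isometric potentials that are isospectral modulo $O(\hbar^\infty)$ were found in \cite{gh}.

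The proof cuts an eigenfunction into $N$ pieces and reassembles them in a different order, in the
spirit of the transplantation method \cite{be}. The pieces are multiplied by factors which depend on
the eigenfunction. To control these factors we must show that an eigenfunction cannot hide at the
focus-focus points. This is an estimate of the kind found in \cite{cp} and \cite{bz}. We obtain it
from a scaling limit at distance $k^{-1/2}$ from those points, as in \cite{ti} and \cite{bsz}.

\section{Preliminaries.}

\subsection*{The surface and the Hamiltonians}

Let $w$ be the affine coordinate on $\mathbb{P}^1$, and set
$$
\eta=\frac{|w|^2}{1+|w|^2},\qquad \theta=\arg w,\qquad \zeta=e^{2\pi i/N}.
$$
Consider the disjoint cells
$$
D_0=\Big\{\,|\eta-\tfrac12|<\tfrac1{20},\ |\theta|<\tfrac{\pi}{4N}\Big\},\qquad D_j=\zeta^jD_0
\quad(j\in\mathbb{Z}/N),
$$
and let $V$ be the complement of their closures in $\mathbb{P}^1$.

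Let $A=\mathcal{O}(N)$, with its section $f=w^N-1$. The rotation $w\mapsto\zeta w$ lifts to every
$\mathcal{O}(d)$ by preserving the standard frame over $\mathbb{C}$, and this lift preserves $f$.
By a partition of unity, we can choose a rotation invariant Hermitian metric on $A$ such that $|f|=1$
outside a compact subset of $\bigcup_jD_j$. In the bundle of lines
$P=\mathbb{P}(A\oplus\mathcal{O}\oplus\mathcal{O})$, consider the conic bundle
$$
M=\big\{[x:y:z]\in P\,:\,xy=f\,z^2\big\}\stackrel{\pi}{\longrightarrow}\mathbb{P}^1 .
$$
The zeros of $f$ are simple, so $M$ is smooth. The map $\pi$ is a submersion except at the $N$
\textit{nodes} $p_j=[0:0:1]\in\pi^{-1}(\zeta^j)$.

Give $\mathcal{O}_P(1)$ the metric induced by $|x|^2+|y|^2+|z|^2$, and give $\mathcal{O}(\Lambda)$
the Fubini--Study metric. Fix an integer $\Lambda$ so large that
$\mathcal{O}_P(1)\otimes\pi^*\mathcal{O}(\Lambda)$ has positive curvature on $P$. Let $L$ be the
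restriction of this bundle to $M$, and let $\omega$ be the corresponding K\"ahler form.

The circle acts on $(M,L)$ by $[x:y:z]\mapsto[tx:t^{-1}y:z]$. With the appropriate sign convention,
its moment map is
$$
J=\frac{|x|^2-|y|^2}{|x|^2+|y|^2+|z|^2}.
$$
The fixed locus consists of the nodes and of the two sections $\{J=\pm1\}$ of $\pi$. The rotation by
$\zeta$ induces a holomorphic unitary automorphism $R$ of $(M,L)$. It has order $N$ and commutes with
the circle action. We also write $R$ for the induced push-forward of sections.

Over $V$ the section $f$ is a unitary holomorphic frame of $A$. Therefore, if
$\mathcal{C}=\{xy=z^2\}\subseteq\mathbb{P}^2$, we have a holomorphic, isometric and equivariant
identification
\begin{equation}\label{eqn:product}
\big(\pi^{-1}(V),L\big)\cong\big(\mathcal{C}\times V,\ \mathcal{O}_{\mathcal{C}}(1)\boxtimes
\mathcal{O}(\Lambda)\big),
\end{equation}
in which $R$ acts on the second factor only. The weights of $H^0(\mathcal{C},\mathcal{O}(k))$ are
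$-k,\dots,k$, each with multiplicity one. Let $e_n$ be a unit vector of weight $n$. Then over $V$ every
$u\in\HH_{k,n}$ has the form
\begin{equation}\label{eqn:separate}
u=e_n\otimes\varphi,\qquad \varphi\in H^0\big(V,\mathcal{O}(\Lambda k)\big).
\end{equation}

Fix $\beta\in\mathcal{C}^\infty_0(D_0)$ with $0\le\beta\le1$ and $\beta(1)=1$, and define
\begin{equation}\label{eqn:H}
h_\lambda=\frac12+\Big(\eta-\frac12\Big)\Big[1+\sum_j(\lambda_j-1)\,\beta(\zeta^{-j}w)\Big],
\qquad H_\lambda=h_\lambda\circ\pi .
\end{equation}
Choose $I\subseteq(3/4,5/4)$ so small that, in the coordinates $(\eta,\theta)$, we have
$\partial h_\lambda/\partial\eta>0$ on $\mathbb{C}^*$ for all $\lambda\in I^N$. Then $h_\lambda=\eta$
on $V$, and $|h_\lambda-1/2|\le1/16$ on the cells. The level set $\{h_\lambda=1/2\}$ is the unit
circle, and $dh_\lambda=\lambda_j\,d\eta$ at $\zeta^j$.

Near $p_j$ the functions $x/z$ and $y/z$ are holomorphic coordinates, with product $f(w)$. The circle
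acts on them with weights $1$ and $-1$, so they are orthogonal at $p_j$. Multiplying them by constants,
we obtain coordinates $\mathbf{z}=(z_1,z_2)$ in which $\omega=i\partial\db\|\mathbf{z}\|^2$ at $p_j$, and
\begin{equation}\label{eqn:node}
J=|z_1|^2-|z_2|^2+O\left(\|\mathbf{z}\|^3\right),\qquad
H_\lambda=\frac12+\lambda_j\gamma\,\Re(z_1z_2)+O\left(\|\mathbf{z}\|^3\right).
\end{equation}
Here $\gamma>0$, and by the symmetry $R$ it does not depend on $j$. Consequently, for
$a,b\in\mathbb{R}$, the linearization at $p_j$ of the Hamiltonian vector field of $aJ+bH_\lambda$ has
eigenvalues
\begin{equation}\label{eqn:eigenvalues}
\pm\,b\lambda_j\gamma/2\pm ia .
\end{equation}

Since $\pi$ is holomorphic and $M$ is K\"ahler, for any two functions $g_1,g_2$ on the base we have
$\{g_1\circ\pi,g_2\circ\pi\}=\|\partial\pi\|^2\cdot\{g_1,g_2\}\circ\pi$. Let $d$ denote the distance to
the set of nodes; then $\|\partial\pi\|\ge c\,d$ for some $c>0$. It follows that over $\mathbb{C}^*$ the
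bracket $\{H_\lambda,\theta\circ\pi\}$ has a constant sign, independent of $\lambda$, and that
\begin{equation}\label{eqn:escape}
\big|\{H_\lambda,\theta\circ\pi\}\big|\ge c'\,d^2\qquad\text{over the band }
B=\big\{|\eta-\tfrac12|\le\tfrac14\big\},
\end{equation}
for some $c'>0$.

\subsection*{Toeplitz operators}

We shall use the following standard facts (\cite{bg}, \cite{bms}, \cite{ch}, \cite{mm}; for (b),
\cite{de}). Unlabelled norms are $L^2$ norms or operator norms.

\begin{enumerate}
\item[(a)] If $\chi_1$ and $\chi_2$ are bounded functions with disjoint supports, then
$\|\chi_1\Pi\chi_2\|=O\left(k^{-\infty}\right)$.
\item[(b)] For $k\gg0$ and every smooth section $v$ of $L^{\otimes k}$, we have
$\|v-\Pi v\|\le Ck^{-1/2}\|\db v\|$. The same holds, with the same kind of uniform constant, for any
other metric on $L^{\otimes k}$ whose curvature form is at least $k\omega/2$.
\item[(c)] Berezin--Toeplitz operators form an algebra, principal symbols multiply, and
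$ik\,[T_k(f),T_k(g)]=\pm T_k(\{f,g\})+O(1/k)$, the sign depending on conventions.
\item[(d)] If $H$ is real and $g$ is continuous, then
$(2\pi/k)^2\,\mathrm{trace}\,g\big(T_k(H)\big)\to\int_Mg(H)\,\omega^2/2$. In particular
$\dim\HH_k=O(k^2)$.
\item[(e)] If a section of $L^{\otimes k}$ is holomorphic on an open set, then on any fixed compact
subset the section and its covariant derivative are pointwise bounded by $O(k^C)$ times its $L^2$
norm on the open set.
\end{enumerate}

Let $\chi$ be smooth and real, and suppose $|H-E|\ge\delta>0$ on its support. The usual parametrix
construction in (c) gives a bounded sequence $Q_k$ with
$Q_k\,(T_k(H)-E)=T_k(\chi^2)+O\left(k^{-\infty}\right)$. Hence, for unit vectors $u\in\HH_k$, and
uniformly for bounded $E$ satisfying this condition,
\begin{equation}\label{eqn:elliptic}
\|\chi u\|^2\le C\,\big\|(T_k(H)-E)u\big\|+O\left(k^{-\infty}\right).
\end{equation}

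We also need a local form of the reproducing property. Its proof is the weighted estimate of
\cite{dl}.

\begin{lem}\label{lem:local}
Let $K$ be a compact subset of an open set $O\subseteq M$. Uniformly in $L^2$ sections $v$ of
$L^{\otimes k}$ which are holomorphic on $O$, we have
$\|v-\Pi v\|_{L^2(K)}=O\left(k^{-\infty}\right)\|v\|$.
\end{lem}

\textit{Proof.} Take $\chi\in\mathcal{C}^\infty_0(O)$ equal to $1$ near $K$. By (a), it suffices to
estimate $r=(1-\Pi)(\chi v)$ on $K$. Let $\psi$ be a smooth real function equal to $1$ on $K$ and to $0$
on the support of $d\chi$, and set $\Psi=\epsilon\sqrt{k}\,\psi$. For the metric multiplied by
$e^{-2\Psi}$, the section $e^{2\Psi}r$ is orthogonal to $\HH_k$. So (b) gives
$$
\|e^{\Psi}r\|\le Ck^{-1/2}\,\big\|e^{\Psi}\big(v\,\db\chi+2r\,\db\Psi\big)\big\| .
$$
If $\epsilon$ is small, the second term on the right is absorbed by the left hand side. Thus
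$\|e^\Psi r\|\le C'\|v\|$, and $\|r\|_{L^2(K)}\le C'e^{-\epsilon\sqrt k}\|v\|$.

\hfill Q.E.D.

\section{Proof of Theorem \ref{thm:main}.}

We begin with statement 1. The functions $J$ and $H_\lambda$ commute, since $H_\lambda$ is invariant.
Over $V$, by (\ref{eqn:product}), $F_\lambda$ is the toric moment map of a product of two spheres, up
to an affine change of the target. It remains to consider points over $\mathbb{C}^*$, where
$dh_\lambda\neq0$.

At a point which is not fixed by the circle, $dJ$ is non-zero on the tangent space to the fibre of
$\pi$, while $dH_\lambda$ is non-zero and vanishes on that tangent space. Such a point is regular. At a
point of $\{J=\pm1\}$, the restriction of $dH_\lambda$ to this section is non-zero, and $J$ has a
definite Hessian in the normal direction. Such a point is non-degenerate and transversally elliptic.
Finally, by (\ref{eqn:node}) each node is a non-degenerate focus-focus point, and
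$F_\lambda(p_j)=(0,1/2)$. This proves statement 1.

\medskip

Next we prove statement 2. The fibre
$$
Z=F_\lambda^{-1}(0,1/2)=\{J=0\}\cap\pi^{-1}\big(\{|w|=1\}\big)
$$
does not depend on $\lambda$. The set $\{J=0\}$ meets a smooth conic in a circle, and a singular conic
in its node. So $Z$ minus the nodes is the disjoint union of $N$ cylinders, the $j$-th of which joins
$p_j$ to $p_{j+1}$.

Let $(\Phi,g)$ be a weak equivalence from $F_\lambda$ to $F_{\lambda'}$. Then $\Phi$ permutes the
focus-focus points, say $\Phi(p_j)=p_{\tau(j)}$, and so it preserves $Z$. Hence $\tau$ preserves
adjacency, that is, $\tau(j)=j_0\pm j$. Let $(a,b)$ be the gradient of $g_2$ at $(0,1/2)$. At every node
the Hessian of $H_{\lambda'}\circ\Phi$ is that of $aJ+bH_\lambda$. Comparing real parts in
(\ref{eqn:eigenvalues}), we get $\lambda'_{\tau(j)}=|b|\,\lambda_j$ for all $j$. Since $\lambda$ and
$\lambda'$ have the same largest entry, $|b|=1$. Thus $\lambda'$ is a cyclic shift of $\lambda$ or of its
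reverse.

Suppose that $(\Phi,g)$ is an isomorphism. Then $b>0$, and on $Z$ the map $\Phi$ carries the flow of
$aJ+bH_\lambda$ to that of $H_{\lambda'}$. The flow of $J$ preserves $\theta$. By (\ref{eqn:escape}),
both flows therefore run along each cylinder from one node to the next, in the same cyclic direction.
So $\tau(j)=j_0+j$. Conversely, cyclic shifts are realized by the powers of $R$.

Suppose instead that $H_{\lambda'}\circ\Phi=H_\lambda$ and $\Phi^*\omega=\pm\omega$. The nodes are the
only critical points of either Hamiltonian at the level $1/2$. Since $J$ is conserved, $Z$ is the union
of the nodes and of the trajectories joining them. So $\Phi$ preserves $Z$, and the previous argument
applies with $(a,b)=(0,1)$.

\medskip

We now come to statement 3, which is the main point. Fix $\lambda$ and a permutation $\sigma$ of
$\mathbb{Z}/N$, and put $\lambda'_j=\lambda_{\sigma(j)}$. We abbreviate
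$$
H=H_\lambda,\qquad H'=H_{\lambda'},\qquad T=T_k(H),\qquad T'=T_k(H').
$$

We shall work with sequences indexed by $k$ in an infinite set of positive integers, and call a sequence
\textit{negligible} if it is $O\left(k^{-\infty}\right)$. A sequence of sections is negligible
\textit{over} a subset of $\mathbb{P}^1$ if its $L^2$ norm on the inverse image is negligible. The sign
$\equiv$ will denote equality up to a negligible term.

\begin{rem}\label{rem:sequences}
Two elementary observations will be used repeatedly.
\begin{itemize}
\item A non-negative sequence with no negligible subsequence is at least $k^{-C}$ for some $C$ and all
large $k$. Otherwise we could choose $k_1<k_2<\cdots$ so that the term of index $k_l$ is less than
$k_l^{-l}$.
\item To prove that a maximum over $n$ and $i$ is negligible, it suffices to treat arbitrary sequences
$n=n(k)$, $i=i(k)$. Indeed, we may choose a maximizing pair for each $k$.
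\end{itemize}
\end{rem}

\begin{defn}
A \textit{quasimode} of $T$ is a sequence of unit vectors $u\in\HH_{k,n}$, with $n=n(k)$ arbitrary,
together with real numbers $E=E(k)\in[3/8,5/8]$, such that $(T-E)u\equiv0$.
\end{defn}

By (\ref{eqn:elliptic}), every quasimode is negligible over the \textit{caps}
$\{|\eta-1/2|\ge1/6\}$. Our first task is to describe it over the \textit{gaps}
$$
\Gamma_j=\Big\{w\in B\,:\,\Big|\theta-\frac{(2j+1)\pi}{N}\Big|\le\frac{\pi}{4N}\Big\}\subseteq V .
$$
The gap $\Gamma_j$ lies between $D_j$ and $D_{j+1}$.

Set $\kappa=\Lambda k+2$ and $m=\kappa E-1$; note that $m$ need not be an integer. In the standard frame
of $\mathcal{O}(\Lambda k)$, a branch of $w^m$ is a holomorphic section near $\Gamma_0$, with pointwise
norm $|w|^m(1+|w|^2)^{-\Lambda k/2}$. This norm depends only on $|w|$. It is largest on the circle
$\eta=m/(\Lambda k)$, and decreases monotonically as one moves radially away from it. For large $k$ this
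circle lies in the interior of $B$. Let $b_0$ be the positive multiple of $w^m$ whose maximal pointwise
norm is $1$. Let $b_j=R^jb_0$ be its translate to $\Gamma_j$; this depends only on $j$ modulo $N$.

\begin{lem}\label{lem:gap}
Let $(u,E)$ be a quasimode. There are complex numbers $c_j=O(k^C)$ such that
$$
u\equiv c_j\,e_n\otimes b_j\qquad\text{over }\Gamma_j .
$$
For fixed $k$, $n$ and $E$, the $c_j$ may be taken to depend linearly on $u$.
\end{lem}

\textit{Proof.} Let $\mathcal{D}=w\,\partial/\partial w$, acting on the second factor of
(\ref{eqn:product}) in the standard frame. The $L^2$ product on that factor has the weight
$(1+|w|^2)^{-\kappa}$ with respect to Lebesgue measure, up to a constant, and
$$
\frac{\partial}{\partial w}\Big(w\,(1+|w|^2)^{-\kappa}\Big)=(1-\kappa\eta)\,(1+|w|^2)^{-\kappa}.
$$
So if $v$ is smooth and compactly supported over $V\cap\mathbb{C}$, integration by parts gives
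\begin{equation}\label{eqn:parts}
\big\langle(\mathcal{D}+1-\kappa H)u,\,v\big\rangle
=-\Big\langle u,\ \overline w\,\frac{\partial v}{\partial\overline w}\Big\rangle .
\end{equation}

Let $K\subseteq V\cap\mathbb{C}$ be a compact neighborhood of $\Gamma_j$, and let
$\chi\in\mathcal{C}^\infty_0(V\cap\mathbb{C})$ be real and equal to $1$ near $K$. Let $s$ be any $L^2$
section of unit norm supported over $K$, and take $v=\chi\,\Pi s$. Then $\db v=\db\chi\cdot\Pi s$ is
negligible by (a), and hence so is the right hand side of (\ref{eqn:parts}). Again by (a),
$$
\langle\chi Hu,\Pi s\rangle\equiv\langle Hu,\Pi s\rangle=\langle Tu,s\rangle\equiv E\,\langle u,s\rangle .
$$
The section $\chi\,(\mathcal{D}+1)u$ has norm $O(k^C)$ by (e), and is holomorphic near $\pi^{-1}(K)$. So
Lemma \ref{lem:local} gives
$$
\big\langle\chi\,(\mathcal{D}+1)u,\Pi s\big\rangle\equiv\big\langle(\mathcal{D}+1)u,s\big\rangle .
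$$
These estimates are uniform in $s$. Therefore $(\mathcal{D}-m)u$ is negligible over $K$. With the notation
of (\ref{eqn:separate}), the holomorphic section $r=(\mathcal{D}-m)\varphi$ is then negligible in $L^2(K)$.
By (e), applied on the base, its pointwise norm is uniformly negligible on $\Gamma_j$.

Let $w_j$ be the midpoint of the arc of $\Gamma_j$ on which $|b_j|=1$, and set $c_j=(\varphi/b_j)(w_j)$.
By (e), $c_j=O(k^C)$. We have
$$
d\left(\frac{\varphi}{b_j}\right)=\frac{r}{b_j}\,\frac{dw}{w}.
$$
Join $w_j$ to a given $w\in\Gamma_j$ by moving first along that arc and then radially. The norm of $b_j$ is
non-increasing along this path, and the integral of $|dw/w|$ is bounded. Hence
$|\varphi-c_jb_j|(w)\le C\sup_{\Gamma_j}|r|$, which is negligible.

\hfill Q.E.D.

\bigskip

The next step is to bound the $c_j$ from below. This will be reduced to a statement in the
Bargmann--Fock space of entire functions on $\mathbb{C}^2$, with weight $e^{-\|\mathbf{z}\|^2}$.

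\begin{lem}\label{lem:fock}
Let $e\in\mathbb{R}$, and let $\mathfrak{f}$ be an entire function on $\mathbb{C}^2$ such that
$$
z_1z_2\,\mathfrak{f}+\partial_{z_1}\partial_{z_2}\mathfrak{f}=e\,\mathfrak{f},\qquad
\int_{\mathbb{C}^2}\big(1+\|\mathbf{z}\|^2\big)\,|\mathfrak{f}|^2e^{-\|\mathbf{z}\|^2}<\infty .
$$
Then $\mathfrak{f}=0$.
\end{lem}

\textit{Proof.} Expand $\mathfrak{f}$ in the monomials $\mathbf{z}^\alpha/\sqrt{\alpha!}$. Fix $\nu\ge0$, and
let $a_l$ $(l\ge0)$ be the coefficients with $\alpha=(l+\nu,l)$. The coefficients with $\alpha=(l,l+\nu)$ are
treated in the same way. With $s_l=\sqrt{l(l+\nu)}$ and $a_{-1}=0$, the hypotheses give
$$
s_{l+1}a_{l+1}+s_la_{l-1}=e\,a_l,\qquad \sum_l(l+1)\,|a_l|^2<\infty .
$$
If $a_0=0$, all the $a_l$ vanish. Otherwise we may assume $a_0=1$, and then all the $a_l$ are real. Put
$$
\mathcal{E}_l=s_{l+1}^2\big(a_l^2+a_{l+1}^2\big)-e\,s_{l+1}\,a_la_{l+1},\qquad \mathcal{E}_{-1}=0 .
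$$
By the recursion, $s_{l+1}a_{l+1}(s_{l+1}a_{l+1}-e\,a_l)=s_la_{l-1}(s_la_{l-1}-e\,a_l)$. It follows that
$$
\mathcal{E}_l-\mathcal{E}_{l-1}=\big(s_{l+1}^2-s_l^2\big)\,a_l^2\ge0 .
$$
Thus $\mathcal{E}_l\ge\mathcal{E}_0=s_1^2>0$ for all $l\ge0$. On the other hand
$\mathcal{E}_l\le C(l+1)^2(a_l^2+a_{l+1}^2)$. So $a_l^2+a_{l+1}^2\ge c\,(l+1)^{-2}$ with $c>0$, and
$\sum_l(l+1)a_l^2$ diverges. This is a contradiction.

\hfill Q.E.D.

\begin{lem}\label{lem:observe}
No quasimode is negligible over a gap. Consequently, for every quasimode there is $C$ such that, for
all $j$ and all large $k$, both $|c_j|$ and the norm of $u$ over $\Gamma_j$ are at least $k^{-C}$.
\end{lem}

\textit{Proof.} A subsequence of a quasimode is a quasimode. So the second assertion follows from the
first, by Remark \ref{rem:sequences} and Lemma \ref{lem:gap}.

Suppose that $u$ is negligible over $\Gamma_j$. Choose a real $G\in\mathcal{C}^\infty(\mathbb{P}^1)$ which
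equals a continuous branch of $\theta$ on $B\setminus\Gamma_j$. Since $T$ is self-adjoint and
$(T-E)u\equiv0$, we have $\langle[T,T_k(G\circ\pi)]u,u\rangle\equiv0$. By (c),
$$
\int_M\{H,G\circ\pi\}\,|u|^2\,\omega^2=O(1/k).
$$
Over $B\setminus\Gamma_j$ the bracket has constant sign and satisfies (\ref{eqn:escape}). Over the rest of
$\mathbb{P}^1$ the section $u$ is negligible. Therefore
\begin{equation}\label{eqn:moment}
\int_M k\,d^2\,|u|^2\,\omega^2=O(1).
\end{equation}
In particular, for some fixed $\rho$ at least half of the mass of $u$ lies within distance $\rho/\sqrt k$ of
the nodes. After passing to a subsequence, a fixed node $p_l$ has mass at least $1/(2N)$ within that
distance.

Use the coordinates (\ref{eqn:node}) at $p_l$. Choose a holomorphic frame $\mathfrak{e}$ of $L$ with
$|\mathfrak{e}|^2=e^{-\phi}$, where $\phi=\|\mathbf{z}\|^2+O\left(\|\mathbf{z}\|^3\right)$. Write
$u=\widetilde u\,\mathfrak{e}^{\otimes k}$, and set
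$$
\mathfrak{f}_k(\mathbf{z})=k^{-1}\,\widetilde u\big(\mathbf{z}/\sqrt k\big).
$$
The functions $k\,\phi(\mathbf{z}/\sqrt k)$ converge locally uniformly to $\|\mathbf{z}\|^2$. Hence the
$\mathfrak{f}_k$ are bounded in $L^2$ on every ball, and a subsequence converges locally uniformly to an
entire function $\mathfrak{f}$. By the choice of $p_l$, we have $\mathfrak{f}\neq0$. By (\ref{eqn:moment})
and Fatou's Lemma, $\mathfrak{f}$ satisfies the integrability hypothesis of Lemma \ref{lem:fock}.

Let $\chi$ be a cut-off equal to $1$ near $p_l$, supported in a coordinate ball on which
$\phi\ge\|\mathbf{z}\|^2/2$. For a polynomial $q$, consider the peak section
$$
v=k\,\chi(\mathbf{z})\,q\big(\sqrt k\,\mathbf{z}\big)\,\mathfrak{e}^{\otimes k}.
$$
Then $\|v\|=O(1)$ and $\db v$ is exponentially small. So $v\equiv\Pi v$ by (b), and
\begin{equation}\label{eqn:test}
\big\langle k\,(H-\tfrac12)\,u,v\big\rangle-k\,(E-\tfrac12)\,\langle u,v\rangle
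\equiv k\,\big\langle(T-E)u,v\big\rangle\equiv0 .
\end{equation}
By (\ref{eqn:node}) and the Gaussian decay of $v$, the norms of $v$ and of $k(H-1/2)v$ on
$\{\|\mathbf{z}\|\ge\rho'/\sqrt k\}$ tend to zero as $\rho'\to\infty$, uniformly in $k$. We may therefore pass
to the limit in the two scalar products. If $(\cdot,\cdot)$ is the suitably normalized Fock product, then
$$
\langle u,v\rangle\to(\mathfrak{f},q),\qquad
\big\langle k\,(H-\tfrac12)\,u,v\big\rangle\to\lambda_l\gamma\,\big(\Re(z_1z_2)\,\mathfrak{f},q\big).
$$
Choosing $q$ with $(\mathfrak{f},q)\neq0$, we see from (\ref{eqn:test}) that $k(E-1/2)$ converges. Write its
limit as $\lambda_l\gamma\,e/2$, with $e\in\mathbb{R}$. Then
$\big((z_1z_2+\overline{z_1z_2}-e)\,\mathfrak{f},q\big)=0$ for every polynomial $q$. The adjoint of
multiplication by $z_i$ is $\partial_{z_i}$, so this is the differential equation of Lemma \ref{lem:fock}.
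Hence $\mathfrak{f}=0$, a contradiction.

\hfill Q.E.D.

\begin{cor}\label{cor:separated}
There is $C$ such that, for all large $k$ and all $n$, the eigenvalues of $T$ on $\HH_{k,n}$ lying in
$[3/8,5/8]$ are simple and at distance at least $k^{-C}$ from one another.
\end{cor}

\textit{Proof.} Otherwise, by Remark \ref{rem:sequences}, there is a sequence of orthonormal pairs of
eigenvectors in $\HH_{k,n}$ whose eigenvalues $E,\widetilde E\in[3/8,5/8]$ satisfy $E\equiv\widetilde E$. Any
sequence of unit vectors in their spans is a quasimode with energy $E$. Since $c_0$ is linear, we can choose
one with $c_0=0$. This contradicts Lemma \ref{lem:observe}.

\hfill Q.E.D.

\bigskip

We are ready to transplant.

\begin{lem}\label{lem:transplant}
If $(u,E)$ is a quasimode of $T$, with $u\in\HH_{k,n}$, then the distance from $E$ to the spectrum of $T'$ on
$\HH_{k,n}$ is negligible.
\end{lem}

\textit{Proof.} For $j\in\mathbb{Z}/N$ put
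$$
u_j=R^{\,j-\sigma(j)}u\in\HH_{k,n},\qquad H^{(j)}=H\circ R^{\,\sigma(j)-j}.
$$
Since $R$ commutes with $\Pi$, we have
\begin{equation}\label{eqn:pieces}
\Pi\,\big(H^{(j)}-E\big)\,u_j\equiv0 .
\end{equation}
By (\ref{eqn:H}), $H^{(j)}=H'$ over $D_j$ and over $V$. Each $u_j$ is negligible over the caps, and by
Lemma \ref{lem:gap}
\begin{equation}\label{eqn:ends}
u_j\equiv c_{\sigma(j)-1}\,e_n\otimes b_{j-1}\ \text{ over }\Gamma_{j-1},\qquad
u_j\equiv c_{\sigma(j)}\,e_n\otimes b_j\ \text{ over }\Gamma_j .
\end{equation}

By Lemma \ref{lem:observe} the $c_j$ are non-zero for large $k$. Let $t_j=c_j/c_{j-1}$, so that
$\prod_jt_j=1$. Since also $\prod_jt_{\sigma(j)}=1$, there are numbers $c'_j$, indexed by $\mathbb{Z}/N$, with
$c'_0=1$ and $c'_j=t_{\sigma(j)}\,c'_{j-1}$ for every $j$. Set
$$
\mu_j=\frac{c'_j}{c_{\sigma(j)}}=\frac{c'_{j-1}}{c_{\sigma(j)-1}} .
$$
By Lemmata \ref{lem:gap} and \ref{lem:observe}, the $\mu_j$ and their inverses are $O(k^C)$. Multiplication
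by $\mu_j$ therefore preserves negligibility, and (\ref{eqn:ends}) gives
\begin{equation}\label{eqn:match}
\mu_ju_j\equiv c'_j\,e_n\otimes b_j\equiv\mu_{j+1}u_{j+1}\qquad\text{over }\Gamma_j .
\end{equation}

Let $\{\chi_j(\theta)\}$ be a smooth partition of unity subordinate to the sectors
$$
S_j=\Big\{\Big|\theta-\frac{2\pi j}{N}\Big|<\frac{9\pi}{8N}\Big\}.
$$
Only consecutive sectors meet, and $S_j\cap S_{j+1}\cap B\subseteq\Gamma_j$. The only cell meeting $S_j$ is
$D_j$. Let $\chi(\eta)$ be a cut-off supported in the interior of $B$, and equal to $1$ for
$|\eta-1/2|\le1/6$. Define
$$
v=\chi\cdot\sum_j\chi_j\,\mu_j\,u_j .
$$
This is a smooth section of weight $n$, because the cut-offs are pulled back from the base. It has the
following three properties.

First, $\db v\equiv0$. Indeed $d\chi$ is supported in the caps. The terms containing $\db\chi_j$ cancel up to
a negligible error, by (\ref{eqn:match}) and the identity $\sum_j\db\chi_j=0$. Hence $\Pi v\equiv v$ by (b).

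Second, $v\equiv\mu_0u_0$ over $\Gamma_0$. By Lemma \ref{lem:observe}, $\|v\|\ge k^{-C}$ for some $C$ and all
large $k$.

Third, consider the open cover of $M$ by the sets
$$
O_j=\pi^{-1}\big(S_j\cup\{|\eta-1/2|>1/6\}\big).
$$
On $O_j$ we have $v\equiv\mu_ju_j$ and $H'=H^{(j)}$. Let $\{\psi_j\}$ be a partition of unity subordinate to
this cover. By (a) and (\ref{eqn:pieces}),
$$
\psi_j\,\Pi\,(H'-E)\,v\equiv\mu_j\,\psi_j\,\Pi\,\big(H^{(j)}-E\big)\,u_j\equiv0 .
$$
Summing over $j$ we get $\Pi(H'-E)v\equiv0$.

It follows that $\Pi v\in\HH_{k,n}$ has norm at least $k^{-C}/2$, and that $(T'-E)\,\Pi v\equiv0$. The claim
follows from the spectral theorem.

\hfill Q.E.D.

\bigskip

It remains to deal with the eigenvalues far from $1/2$, and to match the indices. Write
$E_i=E_i(H;k,n)$ and $E'_i=E_i(H';k,n)$.

The function $H-H'$ is supported over a compact subset of the cells, and $|H-1/2|\le1/16$ over the cells.
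By (\ref{eqn:elliptic}), $T-T'$ is uniformly negligible on the unit eigenvectors of $T$ with eigenvalue
outside $(2/5,3/5)$. There are $O(k^2)$ such eigenvectors in an orthonormal basis, so $T-T'$ is negligible in
norm on their span. If $E_i\ge3/5$, apply the min-max principle to the span of the first $i$ eigenvectors of
$T$ in $\HH_{k,n}$. This shows that $E'_i\ge E_i$ up to a negligible error. The same holds with $T$ and $T'$
exchanged, and similarly at the bottom of the spectrum.

Lemma \ref{lem:transplant} and Corollary \ref{cor:separated} also hold with $T$ and $T'$ exchanged. In view of
Remark \ref{rem:sequences}, there is therefore a negligible sequence $\epsilon_k\ge0$ such that, for all large
$k$ and all $n$:
\begin{enumerate}
\item[(i)] $|E_i-E'_i|\le\epsilon_k$, unless both $E_i$ and $E_i'$ lie in $(2/5,3/5)$;
\item[(ii)] every eigenvalue in $(2/5,3/5)$ of either operator on $\HH_{k,n}$ is within $\epsilon_k$ of an
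eigenvalue of the other on $\HH_{k,n}$;
\item[(iii)] if $l\neq i$ and $E_l,E_i\in[3/8,5/8]$, then $|E_l-E_i|>2\epsilon_k$, and likewise for $T'$.
\end{enumerate}
We may also assume $2\epsilon_k<1/40$.

We prove that $|E_i-E'_i|\le\epsilon_k$ by induction on $i$. By (i) we may suppose that both numbers lie in
$(2/5,3/5)$, and by symmetry that $E_i\ge E'_i$. By (ii) there is $l$ with $|E_i-E'_l|\le\epsilon_k$. If $l<i$,
the inductive hypothesis gives $|E_i-E_l|\le2\epsilon_k$, which contradicts (iii). Hence $l\ge i$, and
$$
E_i-\epsilon_k\le E'_l\le E'_i\le E_i .
$$
This proves (\ref{eqn:main}).

\medskip

Finally we prove statement 4. Suppose that the left hand side of (\ref{eqn:main}) tends to zero. By (d),
the integrals $\int_M(H_\lambda-1/2)_+^r\,\omega^2$ are the same for $\lambda$ and $\lambda'$, for every
integer $r\ge1$. The cells are disjoint and $\omega$ is $R$-invariant. So by (\ref{eqn:H}) each of these
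integrals is a constant independent of $\lambda$ plus $\sum_jQ_r(\lambda_j-1)$, where
$$
Q_r(s)=\int_M\pi^*\Big[\big(\eta-\tfrac12\big)_+^r\,\big((1+s\beta)^r-1\big)\Big]\,\omega^2 .
$$
This is a polynomial of degree exactly $r$, with positive leading coefficient. By induction on $r$, the
power sums $\sum_j(\lambda_j-1)^r$ and $\sum_j(\lambda'_j-1)^r$ agree for all $r$. Hence $\lambda'$ is a
rearrangement of $\lambda$, and the Theorem is proved.

\hfill Q.E.D.

\section{Proof of Corollary \ref{cor:exact}.}

Fix $\lambda\in I^N$ with distinct entries. Its rearrangements fall into $(N-1)!$ classes modulo cyclic
shifts. Choose one representative $\lambda^{(s)}$ in each class. By statements 1 and 2 of Theorem
\ref{thm:main}, the $F_{\lambda^{(s)}}$ are pairwise non-isomorphic semitoric systems, and each is weakly
equivalent to at most one of the others. This gives the second assertion, once we have quantized these systems.

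For every $s$, $k$ and $n$, choose an orthonormal basis $(u^{(s)}_i)$ of $\HH_{k,n}$ such that
$$
T_k\big(H_{\lambda^{(s)}}\big)\,u^{(s)}_i=E_i\big(H_{\lambda^{(s)}};k,n\big)\,u^{(s)}_i .
$$
Define a self-adjoint operator $\widehat H^{(s)}_k$ on $\HH_k$ by
$$
\widehat H^{(s)}_k\,u^{(s)}_i=E_i(H_\lambda;k,n)\,u^{(s)}_i .
$$
It preserves each weight space, so it commutes with $J_k$. By statement 3 of the Theorem,
$$
\big\|\widehat H^{(s)}_k-T_k\big(H_{\lambda^{(s)}}\big)\big\|=O\left(k^{-\infty}\right).
$$
Hence $\widehat H^{(s)}_k$ is a Berezin--Toeplitz operator with principal symbol $H_{\lambda^{(s)}}$, and all
its lower order symbols vanish. For every $k\ge1$, the joint spectrum of $(J_k,\widehat H^{(s)}_k)$, with
multiplicities, is the family of points $\big(n/k,\,E_i(H_\lambda;k,n)\big)$. This family does not depend
on $s$.

\hfill Q.E.D.

\end{document}
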